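# A short proof of the Sahi–Salmasian formula for quadratic Capelli operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sahi and Salmasian proved that the eigenvalues of the quadratic Capelli operators on real, complex and quaternionic Grassmannians are values of Okounkov's interpolation polynomials. We give a short proof, uniform in the three fields. The vanishing conditions come from restricting the eigenvalue equation to an affine section of the map $x\mapsto x^\dagger x$ and comparing degrees. The normalizing constant comes from one gradient. No branching rules, Howe duality or Casimir computations are needed. We also correct two normalization slips in the original statement.

## 1. The theorem

Let $\mathbb F=\mathbb R,\mathbb C$ or $\mathbb H$. Put $d=\dim_{\mathbb R}\mathbb F$ and $\tau=d/2$, and let $1\le r\le n/2$. A *partition* has at most $r$ parts, and we put $\lambda_{r+1}=0$.

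Let $W$ be the space of $n\times r$ matrices over $\mathbb F$, and let $A$ be the space of Hermitian $r\times r$ matrices. Both are real Euclidean spaces under $(x,y)=\operatorname{Re}\operatorname{tr}(x^\dagger y)$. A polynomial $q$ on either space defines a differential operator by $q(\partial)e^{(\cdot,y)}=q(y)e^{(\cdot,y)}$. Polynomials have complex coefficients.

The determinant of a Hermitian matrix is its Jordan determinant, the product of its real eigenvalues. It is a polynomial in the real coordinates of the matrix. Put
$$\psi(x)=x^\dagger x,\qquad \Psi(x)=\det(x^\dagger x).$$
Let $X\subset W$ be the set of matrices of rank $r$. The group $K=\mathrm U_n(\mathbb F)$ acts on the Grassmannian $Y=X/\mathrm{GL}_r(\mathbb F)$.

**The operators.** Let $\Delta_l(a)$ be the lower right $l\times l$ principal minor of $a\in A$, with $\Delta_0=1$. For a partition $\lambda$ put $\Delta_\lambda=\prod_{l=1}^r\Delta_l^{\lambda_l-\lambda_{l+1}}$. The space of polynomials on $A$ is the direct sum of the irreducible $\mathrm{GL}_r(\mathbb F)$-modules
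$$F_\lambda=\operatorname{span}\{a\mapsto\Delta_\lambda(g^\dagger ag): g\in \mathrm{GL}_r(\mathbb F)\},$$
and $F_\lambda$ is homogeneous of degree $|\lambda|$ [FK, §XI.2].

Choose a basis $(p_{\lambda,\beta})_\beta$ of each $F_\lambda$. Those with $|\lambda|=k$ together form a basis of the homogeneous polynomials of degree $k$. Let $q_{\lambda,\beta}(\partial)$ be the dual basis of homogeneous constant coefficient operators. The Capelli operator is $C_\lambda=\sum_\beta p_{\lambda,\beta}\,q_{\lambda,\beta}(\partial)$. Its quadratic versions are
$$\widetilde D_\lambda=\sum_\beta (p_{\lambda,\beta}\circ\psi)\,(q_{\lambda,\beta}\circ\psi)(\partial),\qquad D_{\lambda,s}=\Psi^s\widetilde D_\lambda\Psi^{-s}\quad(s\in\mathbb C).\tag{1}$$
By construction they commute with $K\times \mathrm{GL}_r(\mathbb F)$. We regard functions on $Y$ as $\mathrm{GL}_r(\mathbb F)$-invariant functions on $X$. Then $D_{\lambda,s}$ is a $K$-invariant differential operator on $Y$ of order at most $2|\lambda|$.

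The $K$-finite functions on $Y$ form a multiplicity-free sum $\bigoplus_\mu V_\mu$ over partitions $\mu$, where $V_\mu$ has highest restricted weight $2\mu$. Let $c_{\lambda,s}(\mu)$ be the eigenvalue of $D_{\lambda,s}$ on $V_\mu$. Put
$$\varrho_j=\frac{dn}4-\frac12-\tau(j-1)\quad(1\le j\le r),\qquad H_\lambda=\prod_{\square\in\lambda}\bigl(\operatorname{arm}(\square)+1+\tau\operatorname{leg}(\square)\bigr).$$
Let $P_\lambda(z;\tau,\alpha)$ be Okounkov's polynomial, recalled in §2.

**Theorem** (Sahi–Salmasian [SS, Theorem 1.2]). *For all partitions $\lambda,\mu$ and all $s\in\mathbb C$,*
$$c_{\lambda,s}(\mu)=\gamma_\lambda\,P_\lambda(\mu+\varrho;\tau,s-\varrho_1),\qquad \gamma_\lambda=\frac{(-4)^{|\lambda|}}{H_\lambda}.$$

This is the full statement of [SS], with two slips corrected. The constant printed there has $1/\tau$ in place of $\tau$ in $H_\lambda$, and the quaternionic determinant there is the square of ours. Section 4 shows by direct computation that both corrections are necessary.

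### Previous work

Howe and Lee [HL] treated $\mathbb F=\mathbb R$, $r=2$, $\lambda=(1,1)$, $s=-1$. The case $\lambda=(l,\dots,l)$ was solved by Sahi [S2] over $\mathbb R$, and by Sahi and Zhang [SZ1] over all three fields. The proof in [SS] is the only one I know for general $\lambda$. There are analogous theorems for Shimura operators [SZ2, SZhu], which we do not use.

We keep the outline of [SS], which goes back to [S1]. One finds zeros of the eigenvalue at negative integers $s$, reflects them by the Weyl group, and interpolates. The normalization by an identity of Stanley is also from [SS]. Determinantal highest weight vectors of the kind used below are classical; compare [ATZ, HL]. Leading terms in $s$ were computed from a gradient in [S2, SZ1], and we apply that idea to $\mu$.

### What is new

Almost all the work in [SS] lies in two steps. We replace both.

| Step | In [SS] | Here |
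|---|---|---|
| Vanishing | $(\mathrm{GL}_n,\mathrm{GL}_r)$-duality, Littlewood's restriction theorem, the Littlewood–Richardson rule and skew Schur function identities, in two cases | One substitution and a comparison of degrees (Lemma 2) |
| Constant | An appendix expressing $\widetilde D_{(1)}$ through Casimir operators in three cases, and the Casimir action on a degenerate principal series | A first-order Taylor expansion (Lemma 3) |

The only preparation is an explicit highest weight vector (Lemma 1). No result of [SS] is used, and the three facts quoted next are also inputs to the original proof.

## 2. Standard facts

**Complex scalars.** Write $\mathbb F_{\mathbb C}=\mathbb F\otimes_{\mathbb R}\mathbb C$, and similarly $W_{\mathbb C}$ and $A_{\mathbb C}$. The symbol $\mathrm i$ always denotes the imaginary unit of the second factor, so it commutes with $\mathbb F$. We extend $\dagger$ and $(\cdot,\cdot)$ **complex-linearly**. In particular, $\dagger$ does not conjugate $\mathrm i$.

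The Jordan determinant is multiplicative on block diagonal matrices. It also satisfies
$$\det(b^\dagger ab)=(b_{11}\cdots b_{ll})^2\det a\tag{2}$$
for a Hermitian $l\times l$ matrix $a$ and a triangular matrix $b$ with real diagonal. These are polynomial identities, so they persist over $\mathbb F_{\mathbb C}$, where the diagonal of $b$ may consist of complex scalars. Hence symmetric row and column operations and the Schur complement formula are valid for all three fields.

Using row blocks of sizes $r,r,n-2r$, put
$$x_0=\begin{pmatrix}I\\0\\0\end{pmatrix},\qquad E=\begin{pmatrix}I\\ \mathrm iI\\0\end{pmatrix},\qquad T(t)=\begin{pmatrix}0&-\mathrm it&0\\ \mathrm it&0&0\\0&0&0\end{pmatrix},$$
where $t=\operatorname{diag}(t_1,\dots,t_r)$ has complex entries. Note that $E^\dagger E=0$ and $T(t)E=Et$.

The matrices $T(t)$ form the standard complexified Cartan subspace $\mathfrak a$ of $Y$. Order the weights lexicographically, so that $t_1>\dots>t_r>0$. Let $\mathfrak n$ be the sum of the positive restricted root spaces. The half sum of the positive roots, with multiplicities, is $\sum 2\varrho_jt_j$.

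Call a polynomial in $z_1,\dots,z_r$ *even-symmetric* if it is invariant under permutations and sign changes.

**(A) Cartan–Helgason and Harish-Chandra** [H, Ch. V, §4 and Ch. II, §5]. A $K$-finite function on $Y$ that is killed by $\mathfrak n$ and has $\mathfrak a$-weight $\sum2\mu_jt_j$ lies in $V_\mu$. A $K$-invariant differential operator of order at most $2k$ acts on $V_\mu$ by $Q(\mu+\varrho)$, for an even-symmetric polynomial $Q$ of degree at most $2k$.

(If $\mathbb F=\mathbb R$ and $n=2r$, the root system supplies only even numbers of sign changes. The remaining sign change comes from $\operatorname{diag}(1,\dots,1,-1)\in K$, which fixes $x_0$ and normalizes $\mathfrak a$ and $\mathfrak n$.)

**(B) Stanley's identity** [St, Prop. 2.3]. Let $\mathrm{Jack}_\lambda$ be the monic Jack polynomial in $r$ variables, denoted $P_\lambda^{(1/\tau)}$ in [M, §VI.10]. These polynomials are linearly independent, and
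$$\frac{(t_1+\dots+t_r)^k}{k!}=\sum_{|\lambda|=k}\frac{\mathrm{Jack}_\lambda(t)}{H_\lambda}.$$

**(C) Okounkov's polynomials** [O], [Ko, §7]. The function $P_\lambda(z;\tau,\alpha)$ is a polynomial in $z$ and $\alpha$. In $z$ it is even-symmetric of degree $2|\lambda|$, with top homogeneous part $\mathrm{Jack}_\lambda(z_1^2,\dots,z_r^2)$. For a partition $\nu$ define the node $z^\nu$ by
$$z^\nu_j=\nu_j+\tau(r-j)+\alpha.$$
Then $P_\lambda(z^\nu;\tau,\alpha)=0$ whenever $|\nu|\le|\lambda|$ and $\nu\ne\lambda$. The value $P_\lambda(z^\lambda;\tau,\alpha)$ is a nonzero polynomial in $\alpha$.

We recall how this gives uniqueness. Fix $k$. The matrix $\bigl(P_\lambda(z^\nu;\tau,\alpha)\bigr)_{|\lambda|,|\nu|\le k}$ is triangular, and it is invertible for all but finitely many $\alpha$. Its size is the dimension of the space of even-symmetric polynomials of degree at most $2k$. So, outside a finite set of $\alpha$, such a polynomial is determined by its values at the nodes $z^\nu$ with $|\nu|\le k$.

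## 3. The proof

Let $E_j$ consist of the first $j$ columns of $E$. Define polynomials on $W$ by $f_0=\Psi$ and
$$f_j(x)=(-1)^j\det\begin{pmatrix}0&E_j^\dagger x\\ x^\dagger E_j&x^\dagger x\end{pmatrix}\qquad(1\le j\le r).$$
For $x\in X$, let $\Pi(x)=x(x^\dagger x)^{-1}x^\dagger$ be the orthogonal projection onto the column space of $x$. The Schur complement formula gives
$$f_j/\Psi=\det(E_j^\dagger\,\Pi\,E_j).\tag{3}$$
For a partition $\mu$ put
$$h_\mu=\prod_{j=1}^r(f_j/\Psi)^{\mu_j-\mu_{j+1}}.$$

**Lemma 1.** *We have $h_\mu\in V_\mu$ and $h_\mu(x_0)=1$.*

*Proof.* By (3), $h_\mu$ is a polynomial in $\Pi$, so it is a $K$-finite function on $Y$. Since $E^\dagger\Pi(x_0)E=I$, we have $h_\mu(x_0)=1$.

The weights of $\mathfrak a$ on $\mathbb F_{\mathbb C}^n$ are $\pm t_l$ and possibly $0$. The $l$-th column of $E$ spans the $t_l$-weight space as a right $\mathbb F_{\mathbb C}$-module. Since $\mathfrak n$ raises weights, each $u=\exp(T(t)+Z)$ with $Z\in\mathfrak n$ satisfies $uE_j=E_jb$, where $b$ is upper triangular with diagonal $e^{t_1},\dots,e^{t_j}$.

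Translation by $u\in K$ replaces $E_j$ by $uE_j$ in (3). By holomorphic extension, the same holds for $u$ in the complexified group. By (2), the element $\exp(T(t)+Z)$ therefore multiplies $f_j/\Psi$ by $e^{2(t_1+\dots+t_j)}$. So $h_\mu$ is killed by $\mathfrak n$ and has weight $\sum 2\mu_jt_j$. Now apply (A). ∎

**Lemma 2 (vanishing).** *Let $|\nu|\le|\lambda|$ and $\nu\ne\lambda$. Let $m\ge\nu_1$ be an integer, and put $\eta=(m-\nu_r,\dots,m-\nu_1)$. Then $c_{\lambda,-m}(\eta)=0$.*

*Proof.* Define an affine map $\sigma:A\to W_{\mathbb C}$ by
$$\sigma(a)=\frac12\begin{pmatrix}a+I\\ \mathrm i(a-I)\\0\end{pmatrix}.$$
It satisfies $\psi(\sigma(a))=a$ and $E^\dagger\sigma(a)=I$. Split $a$ into blocks of sizes $j$ and $r-j$. Then
$$f_j(\sigma(a))=(-1)^j\det\begin{pmatrix}0&I_j&0\\ I_j&a_{11}&a_{12}\\0&a_{21}&a_{22}\end{pmatrix}=\det a_{22}=\Delta_{r-j}(a),\tag{4}$$
because the blocks $I_j$ clear $a_{11},a_{12},a_{21}$ by symmetric row and column operations.

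With the convention $\nu_0=m$, the function
$$f=\Psi^mh_\eta=\prod_{l=0}^r f_{r-l}^{\,\nu_l-\nu_{l+1}}$$
is a polynomial. By (4), $f\circ\sigma=\Delta_\nu$.

Write $c=c_{\lambda,-m}(\eta)$. By Lemma 1, $cf=\widetilde D_\lambda f$. By (1), this says that
$$cf=\sum_\beta(p_{\lambda,\beta}\circ\psi)\,g_\beta$$
for the polynomials $g_\beta=(q_{\lambda,\beta}\circ\psi)(\partial)f$. This polynomial identity holds on $X$, hence on $W_{\mathbb C}$. Substituting $x=\sigma(a)$ gives
$$c\,\Delta_\nu(a)=\sum_\beta p_{\lambda,\beta}(a)\,g_\beta(\sigma(a)).$$

Take the homogeneous part of degree $|\nu|$ in $a$. On the right it is $0$ if $|\nu|<|\lambda|$, and it is $\sum_\beta g_\beta(\sigma(0))\,p_{\lambda,\beta}$ if $|\nu|=|\lambda|$. In both cases $c\Delta_\nu\in F_\nu\cap F_\lambda=0$. Hence $c=0$. ∎

**Lemma 3 (leading term).** *For fixed $\lambda$ and $\mu$, the eigenvalue $c_{\lambda,s}(\mu)$ is a polynomial in $s$. For fixed $k$, $s$ and $\mu$,*
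$$\lim_{N\to\infty}N^{-2k}\sum_{|\lambda|=k}c_{\lambda,s}(N\mu)=\frac{(-4)^k}{k!}(\mu_1^2+\dots+\mu_r^2)^k.$$

*Proof.* Since $\Psi(x_0)=h_\mu(x_0)=1$, Lemma 1 gives
$$c_{\lambda,s}(\mu)=\widetilde D_\lambda(\Psi^{-s}h_\mu)(x_0).$$
By the Leibniz rule, this is a polynomial in $s$.

Expanding $a\mapsto(a,b)^k/k!$ in the basis $p_{\lambda,\beta}$ gives
$$\sum_{|\lambda|=k}\sum_\beta p_{\lambda,\beta}(a)\,q_{\lambda,\beta}(b)=\frac{(a,b)^k}{k!}.$$
Now $\psi(x_0)=I$ and $(I,\psi(y))=(y,y)$. So at the point $x_0$, the operator $\sum_{|\lambda|=k}\widetilde D_\lambda$ equals $L^k/k!$, where $L$ is the Euclidean Laplacian of $W$. As $h_{N\mu}=h_\mu^N$, we obtain
$$\sum_{|\lambda|=k}c_{\lambda,s}(N\mu)=\frac1{k!}L^k(\Psi^{-s}h_\mu^N)(x_0)=\frac{N^{2k}}{k!}(\xi,\xi)^k+O(N^{2k-1}),$$
where $\xi\in W_{\mathbb C}$ is the gradient of $h_\mu$ at $x_0$. Indeed, the power $N^{2k}$ arises only when the $2k$ derivatives fall on $2k$ different factors $h_\mu$.

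To find $\xi$, let $x=x_0+y$, where $y\in W$ has blocks $y_1,y_2,y_3$. To first order in $y$,
$$E^\dagger\Pi(x)E\equiv(I+y_1+\mathrm iy_2)(I-y_1-y_1^\dagger)(I+y_1^\dagger+\mathrm iy_2^\dagger)\equiv I+\mathrm i(y_2+y_2^\dagger).$$
The derivative of $\det$ at $I$ is the trace. So (3) gives
$$h_\mu(x)\equiv1+2\mathrm i\sum_l\mu_l\operatorname{Re}\,(y_2)_{ll}.$$
Hence $(\xi,\xi)=-4\sum_l\mu_l^2$. ∎

**Proof of the Theorem.** Fix $k$. Take an integer $m\ge k$ such that $\alpha=-m-\varrho_1$ lies outside the finite exceptional set in (C). For $|\lambda|=k$, fact (A) gives $c_{\lambda,-m}(\mu)=Q_\lambda(\mu+\varrho)$, with $Q_\lambda$ even-symmetric of degree at most $2k$.

Let $|\nu|\le k$ and $\nu\ne\lambda$, and let $\eta$ be as in Lemma 2. Then
$$(\eta+\varrho)_{r+1-j}=m-\nu_j+\varrho_1-\tau(r-j)=-z_j^\nu.$$
By symmetry and Lemma 2, $Q_\lambda(z^\nu)=Q_\lambda(\eta+\varrho)=0$. The uniqueness in (C) now gives
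$$Q_\lambda=\kappa_\lambda\,P_\lambda(\,\cdot\,;\tau,\alpha)$$
for some scalar $\kappa_\lambda$.

Insert this in Lemma 3. By the description of the top homogeneous part in (C),
$$\sum_{|\lambda|=k}\kappa_\lambda\,\mathrm{Jack}_\lambda(\mu_1^2,\dots,\mu_r^2)=\frac{(-4)^k}{k!}(\mu_1^2+\dots+\mu_r^2)^k.$$
This holds for all partitions $\mu$, hence identically in $\mu$. By (B), $\kappa_\lambda=(-4)^k/H_\lambda$.

This proves the Theorem at $s=-m$ for all large integers $m$. For fixed $\lambda$ and $\mu$, both sides of the formula are polynomials in $s$, by Lemma 3 and (C). So it holds for every $s\in\mathbb C$. ∎

## 4. The two corrections

This section is not needed for the proof. It refers to the arXiv text of [SS].

**The constant.** The constant printed in [SS] is
$$\frac{(-2d)^{|\lambda|}}{\prod_\square\bigl(\frac d2(\operatorname{arm}+1)+\operatorname{leg}\bigr)}=\frac{(-4)^{|\lambda|}}{\prod_\square\bigl(\operatorname{arm}+1+\frac2d\operatorname{leg}\bigr)}.$$
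It results from using Stanley's identity with Jack parameter $d/2$ instead of $2/d$. It agrees with our $\gamma_\lambda$ when $\mathbb F=\mathbb C$ or when $\lambda$ has at most one row.

For an independent check, take $\mathbb F=\mathbb R$, $r=2$, $\lambda=(1,1)$, $\mu=0$ and $s=-1$. Here $F_\lambda=\mathbb C\det$ and $\det(\partial)\det=3/2$, so $\widetilde D_\lambda=\frac23\Psi\,\Psi(\partial)$.

By the Cauchy–Binet formula, $\Psi=\sum_SM_S^2$, where $M_S$ runs over the $2\times2$ minors of $x$. The number $M_S(\partial)^2M_{S'}^2$ is $12$ if $S=S'$ and $0$ otherwise. Therefore
$$c_{\lambda,-1}(0)=\frac23\cdot12\binom n2=4n(n-1).$$
On the other hand, $P_{(1,1)}=(z_1^2-\alpha^2)(z_2^2-\alpha^2)$. At $z=\varrho=(\frac{n-2}4,\frac{n-4}4)$ and $\alpha=-\frac{n+2}4$, it equals $\frac38n(n-1)$. So $\gamma_{(1,1)}=32/3$, as in our statement. The printed formula gives $16/3$.

**The quaternionic determinant.** For $\mathbb F=\mathbb H$, [SS] defines $\Psi$ by the determinant of the associated complex $2r\times2r$ matrix. That is the square of the Jordan determinant used here and in [SZ1]. Read literally, the operator of [SS] is then our $D_{\lambda,2s}$, and the Theorem gives its eigenvalues with $2s-\varrho_1$ in place of $s-\varrho_1$.

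The difference is already visible for $r=1$, $\lambda=(1)$, $\mu=0$ and $s=-1$. There $\widetilde D_\lambda=|x|^2L$, and the formula gives $8n$. This equals $\Psi^{-1}\widetilde D_\lambda\Psi$ for $\Psi=|x|^2$, whereas $\Psi=|x|^4$ gives $16n+8$.

## References

- **[ATZ]** H. Aslaksen, E.-C. Tan, C.-B. Zhu, *On $O_m\times GL_n$ highest weight vectors*, in Symmetries in Science VIII, 1995.
- **[FK]** J. Faraut, A. Korányi, *Analysis on Symmetric Cones*, Oxford University Press, 1994.
- **[H]** S. Helgason, *Groups and Geometric Analysis*, Academic Press, 1984.
- **[HL]** R. Howe, S. T. Lee, *Degenerate principal series representations of $\mathrm{GL}_n(\mathbb C)$ and $\mathrm{GL}_n(\mathbb R)$*, J. Funct. Anal. 166 (1999).
- **[Ko]** T. H. Koornwinder, *Okounkov's BC-type interpolation Macdonald polynomials and their $q=1$ limit*, Sém. Lothar. Combin. 72 (2015), B72a; arXiv:1408.5993.
- **[M]** I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.
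- **[O]** A. Okounkov, *BC-type interpolation Macdonald polynomials and binomial formula for Koornwinder polynomials*, Transform. Groups 3 (1998).
- **[S1]** S. Sahi, *The spectrum of certain invariant differential operators associated to a Hermitian symmetric space*, in Lie Theory and Geometry, Progr. Math. 123, Birkhäuser, 1994.
- **[S2]** S. Sahi, *The Capelli identity for Grassmann manifolds*, Represent. Theory 17 (2013).
- **[SS]** S. Sahi, H. Salmasian, *Quadratic Capelli operators and Okounkov polynomials*, arXiv:1609.00939.
- **[SZ1]** S. Sahi, G. Zhang, *The Capelli identity and Radon transform for Grassmannians*, arXiv:1511.04966.
- **[SZ2]** S. Sahi, G. Zhang, *Positivity of Shimura operators*, arXiv:1606.05276.
- **[SZhu]** S. Sahi, S. Zhu, *Eigenvalues of supersymmetric Shimura operators and interpolation polynomials*, arXiv:2312.08661.
- **[St]** R. P. Stanley, *Some combinatorial properties of Jack symmetric functions*, Adv. Math. 77 (1989).
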